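# Spectral action on the noncommutative torus for an arbitrary deformation matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the spectral action of the real noncommutative $n$-torus with no arithmetic hypothesis on the deformation matrix. The usual local terms are completed by a series of squared open Wilson lines. We deduce that the Diophantine condition is necessary and sufficient for the known expansion, and we find the exact arithmetic threshold for each weighted class of one-forms. In dimension four, the Yang–Mills formula nevertheless holds at most scales for every deformation matrix. We also show that the conjectured proportionality of constant terms fails exactly in even dimensions $n\ge8$.

## 1. Introduction

The Chamseddine–Connes action [CC] of a real spectral triple $(\mathcal A,\mathcal H,\mathcal D,J)$ at a selfadjoint one-form $A$ is
$$\mathcal S(\mathcal D_A,\Phi,\Lambda)=\operatorname{Tr}\Phi(\mathcal D_A/\Lambda),\qquad \mathcal D_A=\mathcal D+A+\epsilon JAJ^{-1}.$$
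On the noncommutative torus it was obtained from the heat kernel by Gayral, Iochum and Vassilevich [GIV], and from zeta functions by Essouabri, Iochum, Levy and Sitarz [EILS]. The second computation is the main theorem of [L, §2.3]. In dimension four it reads
$$\mathcal S=8\pi^2\Phi_4\Lambda^4-\tfrac{4\pi^2}{3}\Phi(0)\,\tau(F_{\mu\nu}F^{\mu\nu})+O(\Lambda^{-2}).\tag{1.1}$$

Both computations assume that the deformation matrix $\Theta$ is Diophantine. The most general result known to us is that of [GIV], which gives a complete expansion and allows $\Theta$ to have a rational part. The conclusion of [L] conjectures that a Diophantine condition is necessary for (1.1).

The closest result in that direction is [GIV, Appendix B], summarized in [I1]. There Jarník's theorem produces parameters and elements $a,b$ for which $\operatorname{Tr}(L(a)R(b)e^{-t\mathcal D^2})$ has anomalous corrections. This does not decide the question for the spectral action, where gauge invariance forces cancellations among such traces.

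We identify the terms that survive these cancellations, for every $\Theta$. This proves the necessity conjecture and describes what replaces (1.1). For instance, if $n=4$ and the algebra has trivial centre, then for every smooth $A$, whether or not $\Theta$ is Diophantine,
$$\liminf_{\Lambda\to\infty}\big(\operatorname{Tr}e^{-\mathcal D_A^2/\Lambda^2}-4\pi^2\Lambda^4\big)=-\tfrac{4\pi^2}{3}\,\tau(F_{\mu\nu}F^{\mu\nu}).$$
If $\Theta$ is not Diophantine, the corresponding $\limsup$ is infinite for generic $A$.

Several ingredients are borrowed. Poisson summation is used as in [GIV], and the parametrix is Hadamard's (see [BGV, Chapter 2]). Open Wilson lines were introduced in [IIKK]. Their appearance in non-planar one-loop effective actions on Moyal space is known in physics [KRSY, AL]. The use of Baire's theorem to produce natural boundaries is classical.

Section 2 fixes the notation and computes the coefficients we need. Section 3 states and proves the results, including the one on the constant term. Three lemmas on series with small divisors are postponed to section 4.

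## 2. The noncommutative torus

### 2.1 Notations

Let $n\ge2$, let $\Theta$ be any real skew-symmetric $n\times n$ matrix, and put $N=2^{\lfloor n/2\rfloor}$ and $\langle l\rangle=1+|l|$. The algebra $\mathcal A$ consists of the series $\sum_{k\in\mathbb Z^n}a_kU_k$ with rapidly decreasing coefficients, where
$$U_kU_q=e^{-\frac i2k\cdot\Theta q}U_{k+q},\qquad U_k^*=U_{-k}.$$
We use the trace $\tau(a)=a_0$, the action $\alpha_x(U_k)=e^{ik\cdot x}U_k$ of $\mathbb R^n$, and its generators $\delta_\mu$. Note that
$$U_laU_l^*=\alpha_{\Theta l}(a).\tag{2.1}$$

Let $L$ and $R$ be the left and right multiplications on the GNS space $\mathcal H_\tau$, and let $\mathcal H=\mathcal H_\tau\otimes\mathbb C^N$. A selfadjoint one-form is given by $n$ elements $A_\mu=-A_\mu^*$ of $\mathcal A$. With hermitian Dirac matrices,
$$\mathcal D_A=-i\big(\delta_\mu+L(A_\mu)-R(A_\mu)\big)\otimes\gamma^\mu,\qquad F_{\mu\nu}=\delta_\mu A_\nu-\delta_\nu A_\mu+[A_\mu,A_\nu].$$
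We write $\hat A(l)\in\mathbb C^n$ for the vector of $l$-th Fourier coefficients of the $A_\mu$. We put $\zeta_A(s)=\operatorname{Tr}|\mathcal D_A+\Pi_A|^{-s}$, where $\Pi_A$ is the projection on $\operatorname{Ker}\mathcal D_A$.

Throughout, $\Phi$ is a fixed nonzero real even Schwartz function. We write $\Phi(u)=f(u^2)$ with $f$ Schwartz, and define the radial Schwartz functions
$$G_j(y)=(-1)^j\int_{\mathbb R^n}f^{(j)}(|\xi|^2)\,e^{i\xi\cdot y}\,d\xi .$$
Thus $G_0(0)=|S^{n-1}|\,\Phi_n$, where $\Phi_n=\int_0^\infty\Phi(u)u^{n-1}du$. For even $n$, $G_{n/2}(0)=\pi^{n/2}\Phi(0)$. For $\Phi(u)=e^{-u^2}$, every $G_j$ equals $\pi^{n/2}e^{-|y|^2/4}$.

### 2.2 Small divisors and classes of one-forms

For $l\in\mathbb Z^n$, choose a shortest vector $x_l\in\Theta l+2\pi\mathbb Z^n$, with $x_{-l}=-x_l$. Put
$$d_l=|x_l|,\qquad Z=\{l: d_l=0\}.$$
The $d_l$ are bounded. By (2.1), the $U_l$ with $l\in Z$ span the centre.

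**Definition 2.1** ([GIV]). The matrix $\Theta$ is *Diophantine* if there are $c,r>0$ with $d_l\ge c\langle l\rangle^{-r}$ for all $l\notin Z$.

**Remark 2.2.** The definition printed in [EILS, L] asks for $u\in\mathbb Z^n$ such that $\frac1{2\pi}q\cdot{}^t\Theta u$ stays polynomially far from $\mathbb Z$ for all $q\neq0$. No skew-symmetric matrix satisfies it: $u=0$ is excluded, and otherwise one takes $q=u$. We therefore read the hypothesis of (1.1) as Definition 2.1 together with $Z=\{0\}$.

A *weight* is an even function $\omega:\mathbb Z^n\to[1,\infty)$ with $\omega(0)=1$ and $\omega(k+l)\le\omega(k)\omega(l)$. Let $X_\omega$ be the real Fréchet space of selfadjoint one-forms for which all the norms
$$\|A\|_r=\sum_l\omega(l)\langle l\rangle^r|\hat A(l)|,\qquad r\ge0,$$
are finite. The weight $\omega=1$ gives all smooth one-forms.

**Definition 2.3.** For $\kappa\ge0$, condition $(D_\kappa)$ holds if there are $C,r$ such that
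$$d_l^{-\kappa}\le C\,\omega(l)^2\langle l\rangle^r\qquad\text{for all }l\notin Z .$$
We let $\kappa_\omega\in[0,\infty]$ be the supremum of such $\kappa$.

Condition $(D_0)$ always holds, and $(D_\kappa)$ implies $(D_{\kappa'})$ for $\kappa'\le\kappa$. For $\omega=1$ and any $\kappa>0$, $(D_\kappa)$ is the Diophantine condition.

### 2.3 Wilson lines and heat coefficients

Let $\mathfrak B_\omega$ be the algebra of series $v=\sum_{p,q}v_{p,q}\,U_p\otimes U_q^\circ$ with $v_{p,q}\in M_N(\mathbb C)$, where $^\circ$ denotes the opposite algebra, for which all the norms
$$\|v\|_r=\sum_{p,q}\omega(p)\omega(q)\langle p\rangle^r\langle q\rangle^r\|v_{p,q}\|$$
are finite. These norms are submultiplicative. The diagonal action, still written $\alpha_x$, is smooth and isometric. The algebra acts on $\mathcal H$ by $\rho(v)=\sum L(U_p)R(U_q)\otimes v_{p,q}$, and $\|\rho(v)\|\le\|v\|_0$.

For $A\in X_\omega$, set
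$$a_\mu=A_\mu\otimes1-1\otimes A_\mu^\circ,\qquad \Omega_{\mu\nu}=F_{\mu\nu}\otimes1-1\otimes F_{\mu\nu}^\circ,\qquad E=\tfrac12\gamma^\mu\gamma^\nu\Omega_{\mu\nu}.$$
Then $\mathcal D_A^2=-\sum_\mu(\delta_\mu+\rho(a_\mu))^2-\rho(E)$. On $\mathfrak B_\omega$-valued functions of $x\in\mathbb R^n$, consider
$$\nabla_\mu=\partial_\mu+\alpha_x(a_\mu),\qquad P=-\nabla_\mu\nabla_\mu-\alpha_x(E).$$
The Hadamard coefficients of $P$ are defined by
$$x\cdot\nabla u_0=0,\quad u_0(0)=1,\qquad (j+x\cdot\nabla)u_j=-Pu_{j-1}.\tag{2.2}$$

To solve these equations, define $W(x)\in\mathcal A$ by
$$\tfrac{d}{ds}W(sx)=-\alpha_{sx}(x\cdot A)\,W(sx),\qquad W(0)=1.$$
The Dyson series for $W$ converges, with all its $x$-derivatives, in each weighted norm, and $W(x)$ is unitary. One has
$$u_0=W\otimes(W^*)^\circ,\qquad u_j(x)=-u_0(x)\int_0^1s^{j-1}\,(u_0^{-1}Pu_{j-1})(sx)\,ds .\tag{2.3}$$
In particular each $u_j$ is a smooth map $\mathbb R^n\to\mathfrak B_\omega$.

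We use the following standard facts ([G]; see [GIV, §2.2] for the present setting). The element $u_j(0)$ is a universal polynomial in $E$, $\Omega$ and their covariant derivatives. It has degree $2j$ when $E$ and $\Omega$ have degree 2 and each derivative has degree 1. Moreover
$$u_1(0)=E,\qquad u_2(0)=\tfrac12E^2+\tfrac1{12}\Omega_{\mu\nu}\Omega_{\mu\nu}+\tfrac16E_{;\mu\mu}.$$
These are formal consequences of (2.2), valid over any coefficient algebra.

With $\operatorname{tr}$ the trace on $M_N(\mathbb C)$, define
$$W_l=\tau\big(U_l^*\,W(x_l)\big),\qquad w_j(l)=\operatorname{tr}u_j(x_l)_{l,-l},\qquad c_j(A)=\sum_{l\in Z}w_j(l),$$
$$\mathrm{YM}(A)=\sum_{\mu,\nu}\sum_{l\notin Z}|\tau(U_l^*F_{\mu\nu})|^2 .$$
Since $\tau(F_{\mu\nu})=0$, we have $\mathrm{YM}(A)=-\tau(F_{\mu\nu}F^{\mu\nu})$ when $Z=\{0\}$.

The numbers $W_l$ are the *open Wilson lines*. A gauge transformation by a unitary $u$ changes $W(x)$ into $\alpha_x(u)W(x)u^*$, so $W_l$ is gauge invariant by (2.1).

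**Lemma 2.4.** *Let $A\in X_\omega$ and put $m_r(l)=\omega(l)^{-2}\langle l\rangle^{-r}$. For each $r$, uniformly in $l\ne0$:*

*(i) $w_0(l)=N|W_l|^2$, with $|W_l|^2=O(d_l^2m_r(l))$ and $|W_l|^2=|x_l\cdot\hat A(l)|^2+O(d_l^3m_r(l))$;*

*(ii) $w_1(l)=O(d_l^2m_r(l))$, and $w_j(l)=O(m_r(l))$ for each $j$.*

*Moreover $c_0=N$, $c_1=0$ and $c_2=\frac N3\mathrm{YM}(A)$.*

*Proof.* (i) The first identity follows from (2.3), because $(W^*)_{-l}$ is the complex conjugate of the $l$-th coefficient of $W$. Taylor's formula gives $W(x)=1-x\cdot A+O(|x|^2)$ in each weighted norm. Hence
$$W_l=-x_l\cdot\hat A(l)+O\big(d_l^2\,\omega(l)^{-1}\langle l\rangle^{-r}\big),$$
and both estimates follow.

(ii) We have $\|v_{l,-l}\|\le\|v\|_r\,m_{2r}(l)$ for $v\in\mathfrak B_\omega$. This gives the bound on $w_j$.

For $w_1$, put $b_\mu=u_0^{-1}\nabla_\mu u_0$. By (2.3), $b_\mu$ takes values in the closed subspace $\mathfrak S$ of series supported on $\{p=0\}\cup\{q=0\}$. By (2.2), $x\cdot b(x)=0$. Expanding this identity to second order gives $b(0)=0$ and $\partial_\mu b_\mu(0)=0$. Since $\operatorname{tr}E=0$ and $u_0$ is scalar on $\mathbb C^N$,
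$$\operatorname{tr}u_1(x)=Nu_0(x)\int_0^1(\partial_\mu b_\mu+b_\mu b_\mu)(sx)\,ds=\tfrac N2\,x^\nu\partial_\nu\partial_\mu b_\mu(0)+O(|x|^2)$$
in each norm. The linear term lies in $\mathfrak S$, so its $(l,-l)$ coefficient vanishes for $l\neq0$. This proves (ii).

Finally, $u_0(0)=1$ and $\operatorname{tr}u_1(0)=0$ give $c_0$ and $c_1$. From $\operatorname{tr}E^2=-\frac N2\Omega_{\mu\nu}\Omega_{\mu\nu}$ we get $\operatorname{tr}u_2(0)=-\frac N6\Omega_{\mu\nu}\Omega_{\mu\nu}$. Writing $F$ for one component $F_{\mu\nu}$, and $F_l$ for its Fourier coefficients, we have
$$\sum_{l\in Z}\big((F\otimes1-1\otimes F^\circ)^2\big)_{l,-l}=2\tau(F^2)-2\sum_{l\in Z}F_lF_{-l}=-2\sum_{l\notin Z}|F_l|^2,$$
since $F^*=-F$. This gives $c_2$. ∎

## 3. The spectral action

The first theorem makes no assumption on $\Theta$.

**Theorem 3.1.** *Let $\Theta$ be arbitrary and let $A$ be smooth.*

*(i) As $\Lambda\to\infty$,*
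$$\mathcal S=NG_0(0)\Lambda^n+\mathcal W(\Lambda)+\tfrac N3G_2(0)\,\mathrm{YM}(A)\,\Lambda^{n-4}+o(\Lambda^{n-4}),$$
*where*
$$\mathcal W(\Lambda)=N\Lambda^n\sum_{l\notin Z}|W_l|^2\,G_0(\Lambda x_l)=o(\Lambda^{n-2}).$$

*(ii) For each $\eta>0$ there is a set $\mathcal G\subset[3,\infty)$, depending only on $\Theta$ and $\eta$, along which $\mathcal W(\Lambda)=o(\Lambda^{n-4})$. Its complement has upper density at most $\eta$ in the variable $\log\log\Lambda$.*

*(iii) If $G_0\ge0$ and $G_0(0)>0$, as for $\Phi(u)=e^{-u^2}$, then*
$$\liminf_{\Lambda\to\infty}\Lambda^{4-n}\big(\mathcal S-NG_0(0)\Lambda^n\big)=\tfrac N3G_2(0)\,\mathrm{YM}(A).$$
*The $\liminf$ is a limit if and only if $\sum_{0<d_l\le\varepsilon}|W_l|^2=o(\varepsilon^4)$ as $\varepsilon\to0$.*

The second theorem determines how far the local expansion remains valid. Put
$$\mathcal R_\kappa(A,\Lambda)=\mathcal S-\sum_{0\le2j\le\kappa+2}c_j(A)\,G_j(0)\,\Lambda^{n-2j}.$$

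**Theorem 3.2.** *Let $\Theta$ be arbitrary, let $\omega$ be a weight and let $\kappa>0$.*

*(i) If $(D_\kappa)$ holds, then $\mathcal R_\kappa(A,\Lambda)=o(\Lambda^{n-2-\kappa})$ for all $A\in X_\omega$.*

*(ii) If $(D_\kappa)$ fails, the set of $A\in X_\omega$ with $\mathcal R_\kappa(A,\Lambda)=O(\Lambda^{n-2-\kappa})$ is meagre.*

*(iii) For all $A\in X_\omega$, $\zeta_A$ extends meromorphically to $\Re s>n-2-\kappa_\omega$. If $\kappa_\omega<\infty$, the line $\Re s=n-2-\kappa_\omega$ is a natural boundary of $\zeta_A$ for all $A$ outside a meagre subset of $X_\omega$.*

**Corollary 3.3.** *The following are equivalent.*

*(a) $\Theta$ is Diophantine.*

*(b) For every smooth $A$, $\mathcal S\sim\sum_{j\ge0}c_j(A)G_j(0)\Lambda^{n-2j}$.*

*(c) For every smooth $A$ there is $\varepsilon>0$ with $\mathcal S=NG_0(0)\Lambda^n+O(\Lambda^{n-2-\varepsilon})$.*

*(d) For every smooth $A$, $\zeta_A$ extends meromorphically to $\mathbb C$.*

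*If they fail, then for $A$ outside a meagre set the estimate in (c) is false for every $\varepsilon>0$, and $\Re s=n-2$ is a natural boundary of $\zeta_A$.*

The implications from (a) are those of [GIV], up to the class of cut-off functions. The converses prove the necessity conjecture of [L].

**Remark 3.4.** For non-Diophantine $\Theta$, the exponent in the bound $o(\Lambda^{n-2})$ of Theorem 3.1(i) is therefore optimal. Nor can (c) be restored by adding finitely many terms $c\,\Lambda^a(\log\Lambda)^b$ with real $a,b$, since $\mathcal S-NG_0(0)\Lambda^n=O(\Lambda^{n-4})$ along $\mathcal G$.

**Remark 3.5.** For the analytic weight $\omega(l)=e^{h|l|}$ with $h>0$, and $Z\ne\mathbb Z^n$, one finds
$$\kappa_\omega=\frac{2h}{\beta},\qquad \beta=\limsup_{l\notin Z,\ |l|\to\infty}\frac{\log(1/d_l)}{|l|}.$$
Take $n=4$ and $Z=\{0\}$, and apply Theorem 3.2 with $\kappa=2$. Formula (1.1), with remainder $o(1)$, holds on all of $X_\omega$ if $h>\beta$, and fails generically if $h<\beta$.

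The last theorem concerns the conjecture that follows the main theorem in [EILS, L] (also [I2, Conjecture 8.15]). It asserts that the constant term for $\mathcal D_A$ is proportional to the constant term for $\mathcal D+A$ on the commutative torus. As the commutator in (1.1) requires, we evaluate the commutative local formula with the product of $\mathcal A$. This gives $\zeta^L_A(0)$, where $\zeta_A^L$ is the zeta function of $\mathcal D+A=-i(\delta_\mu+L(A_\mu))\otimes\gamma^\mu$.

**Theorem 3.6.** *Let $\Theta$ be Diophantine with $Z=\{0\}$. If $n$ is odd or $n\le6$, then $\zeta_A(0)=2\zeta^L_A(0)$ for every smooth $A$. If $n\ge8$ is even, no constant $\lambda$ satisfies $\zeta_A(0)=\lambda\zeta_A^L(0)$ for all smooth $A$.*

### 3.1 A trace formula

**Proposition 3.7.** *For every $\Theta$, every smooth $A$ and every $M\ge1$,*
$$\mathcal S=\sum_{j<M}\Lambda^{n-2j}\sum_{l\in\mathbb Z^n}w_j(l)\,G_j(\Lambda x_l)+O(\Lambda^{n-2M}).$$

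*Proof.* We work with $\omega=1$.

*Step 1: operators given by kernels.* Let $T_x$ be the unitary $U_k\mapsto e^{ik\cdot x}U_k$. For a smooth map $K:\mathbb R^n\to\mathfrak B_1$ with compact support in $\{|x|<\pi\}$, put
$$\operatorname{Op}(K)=\int T_{-x}\,\rho(K(x))\,dx.$$
Integration by parts gives $\delta_\mu\operatorname{Op}(K)=\operatorname{Op}(\partial_\mu K)$. Also $\rho(v)T_{-x}=T_{-x}\rho(\alpha_xv)$. Hence
$$\mathcal D_A^2\operatorname{Op}(K)=\operatorname{Op}(PK).$$
Since $(1-\delta_\mu\delta_\mu)^{-n}$ is trace class, the trace norm satisfies
$$\|\operatorname{Op}(K)\|_{\mathcal L^1}\le C\max_{|\beta|\le2n}\sup_x\|\partial^\beta K(x)\|_0.\tag{3.1}$$
By (2.1),
$$\langle U_k,T_{-x}L(U_p)R(U_q)U_k\rangle=\delta_{p+q,0}\,e^{ik\cdot(\Theta p-x)}.$$
We sum over $k$ by Poisson's formula. The only point of $\Theta l+2\pi\mathbb Z^n$ that can lie in $\{|x|<\pi\}$ is $x_l$, so
$$\operatorname{Tr}\operatorname{Op}(K)=(2\pi)^n\sum_l\operatorname{tr}K(x_l)_{l,-l}.\tag{3.2}$$

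*Step 2: complex time.* Fix an integer $m>3n$ and a function $\chi\in C_c^\infty(\{|x|<\pi\})$ equal to 1 for $|x|\le1$. For $\Re t>0$, put $\vartheta=|t|/\Re t$ and
$$g_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t},\qquad K_t=\chi\,g_t\sum_{j\le m}t^ju_j .$$
By (2.2),
$$R_t:=(\partial_t+P)K_t=\chi\,g_t\,t^mPu_m+[P,\chi]\,g_t\sum_{j\le m}t^ju_j .$$
We have $|g_t(x)|\le|t|^{-n/2}e^{-|x|^2/(4\vartheta|t|)}$. On the support of $\chi$, each $x$-derivative of $g_t$ costs a factor at most $C(1+|t|^{-1})$. The commutator is supported in $|x|\ge1$, where the exponential is at most $C(\vartheta|t|)^m$. So (3.1) gives
$$\|\operatorname{Op}(R_t)\|_{\mathcal L^1}\le C\,\vartheta^m|t|^{m-3n}(1+|t|)^{3n}.$$
As $\sigma\downarrow0$, $g_{\sigma t}$ is an approximate identity, so $\operatorname{Op}(K_{\sigma t})\to1$ strongly. Duhamel's formula then gives
$$\operatorname{Op}(K_t)-e^{-t\mathcal D_A^2}=t\int_0^1e^{-(1-\sigma)t\mathcal D_A^2}\operatorname{Op}(R_{\sigma t})\,d\sigma .$$
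The trace norm of the right side is at most $C\vartheta^m|t|^{m-3n+1}(1+|t|)^{3n}$.

*Step 3: general cut-off functions.* For $\Lambda\geq1$ put
$$e(f,\Lambda)=\operatorname{Tr}f(\mathcal D_A^2/\Lambda^2)-\sum_{j\le m}\Lambda^{n-2j}\sum_l\chi(x_l)\,w_j(l)\,G_j(\Lambda x_l).$$
This is linear and continuous in $f$, and depends only on the function $\lambda\mapsto f(\lambda/\Lambda^2)$ on $[0,\infty)$.

For $f(\lambda)=e^{-(1+is)\lambda}$, formula (3.2) shows that the double sum equals $\operatorname{Tr}\operatorname{Op}(K_t)$ with $t=(1+is)/\Lambda^2$. By Step 2,
$$|e(f,\Lambda)|\le C(1+|s|)^{2m+1}\Lambda^{-2(m-3n+1)}.$$
If $f$ is smooth and supported in $[-4,4]$, Fourier inversion applied to $e^\lambda f(\lambda)$ gives $f(\lambda)=\int\tilde f(s)e^{-(1+is)\lambda}ds$, and therefore
$$|e(f,\Lambda)|\le C\|f\|_{C^{2m+3}}\,\Lambda^{-2(m-3n+1)}.$$
For a Schwartz function $f$, a dyadic partition of unity gives $f(\lambda)=\sum_{\nu\ge0}f_\nu(4^{-\nu}\lambda)$ on $[0,\infty)$. Here each $f_\nu$ is supported in $[-4,4]$, and $\sum_\nu\|f_\nu\|_{C^{2m+3}}<\infty$. Hence
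$$e(f,\Lambda)=\sum_\nu e(f_\nu,2^\nu\Lambda)=O(\Lambda^{-2(m-3n+1)}).$$

Finally, $\sum_l|w_j(l)|<\infty$ and $G_j$ is Schwartz. So removing $\chi$ costs $O(\Lambda^{-\infty})$, and the terms with $j\ge M$ are $O(\Lambda^{n-2M})$. Taking $m$ large gives the result. ∎

The leading non-local term is described by
$$Q_A(\Lambda)=N\Lambda^2\sum_{l\notin Z}|x_l\cdot\hat A(l)|^2\,G_0(\Lambda x_l),$$
which is a continuous quadratic form in $A$.

**Lemma 3.8.** *Suppose that $(D_\kappa)$ holds for some $\kappa\ge0$. If $A\in X_\omega$ and $2M\geq\kappa+3$, then $Q_A(\Lambda)=o(\Lambda^{-\kappa})$ and*
$$\mathcal S=\sum_{j<M}c_j(A)G_j(0)\Lambda^{n-2j}+\Lambda^{n-2}Q_A(\Lambda)+O(\Lambda^{n-3-\kappa}).$$

*Proof.* The bound on $Q_A$ is Lemma 4.1. In Proposition 3.7, the indices $l\in Z$ give the first sum. For $l\notin Z$, combine Lemma 2.4 with Lemma 4.1. The term $j=0$ equals $\Lambda^{n-2}Q_A+o(\Lambda^{n-3-\kappa})$, and each term $j\ge1$ is $o(\Lambda^{n-4-\kappa})$. ∎

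### 3.2 Proof of the main results

*Proof of Theorem 3.1.* (i) Take $M=3$ in Proposition 3.7. By Lemma 2.4, the indices $l\in Z$ give the two local terms, and the terms with $j=0$ and $l\notin Z$ give $\mathcal W$. Lemmas 2.4 and 4.1, with $\omega=1$ and $\kappa=0$, show that the remaining terms are $o(\Lambda^{n-4})$ and that $\mathcal W=o(\Lambda^{n-2})$.

(ii) Choose an integer $T>n/\eta$, and let $\mathcal G$ and $\varepsilon_T$ be as in Lemma 4.3. For $\Lambda\in\mathcal G$, each $l\notin Z$ satisfies at least one of
$$|l|>\Lambda^{\varepsilon_T},\qquad d_l\ge\Lambda^{-1/2},\qquad 0<d_l\le\Lambda^{-2}.$$
Recall that $|W_l|^2\le C_rd_l^2\langle l\rangle^{-r}$ for all $r$. The first class contributes $O(\Lambda^{-\infty})$ to $\mathcal W$, by the decay in $l$. So does the second, by the decay of $G_0$. The third contributes at most
$$C\Lambda^{n-4}\sum_{0<d_l\le\Lambda^{-2}}\langle l\rangle^{-n-1},$$
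and this sum tends to 0.

(iii) Here $\mathcal W\ge0$, so (i) and (ii) give the $\liminf$. It is a limit exactly when $\mathcal W=o(\Lambda^{n-4})$.

Put $\mu(\varepsilon)=\sum_{0<d_l\le\varepsilon}|W_l|^2$. Since $G_0$ is bounded below by a positive constant near 0, we have $\mathcal W\ge c\Lambda^n\mu(c/\Lambda)$ for some $c>0$. This proves necessity. Conversely, the decay of $G_0$ gives
$$\Lambda^{4-n}\,\mathcal W\le C\sum_{k\ge0}2^{-k}\,\frac{\mu(2^k/\Lambda)}{(2^k/\Lambda)^4}.$$
If $\mu(\varepsilon)=o(\varepsilon^4)$, the right side tends to 0 by dominated convergence. ∎

*Proof of Theorem 3.2.* (i) This is immediate from Lemma 3.8.

For the other parts, when $\kappa_\omega<\infty$, put $\kappa_0=\max(0,\kappa_\omega-\frac14)$. Then $(D_{\kappa_0})$ holds.

(ii) Put $\kappa'=\min(\kappa,\kappa_\omega+\frac14)$. Then $(D_{\kappa'})$ fails, and $\kappa'<\kappa_0+1$. Lemma 3.8 for $\kappa_0$ gives
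$$\mathcal R_{\kappa'}=\Lambda^{n-2}Q_A+o(\Lambda^{n-2-\kappa'}).$$
If $\mathcal R_\kappa=O(\Lambda^{n-2-\kappa})$, then $\mathcal R_{\kappa'}=O(\Lambda^{n-2-\kappa'})$, and so $Q_A=O(\Lambda^{-\kappa'})$. By Lemma 4.2(i), this holds only on a meagre set.

(iii) Take $\Phi(u)=e^{-u^2}$ and $t=\Lambda^{-2}$. Up to a function meromorphic on $\mathbb C$,
$$\Gamma(s/2)\,\zeta_A(s)=\int_0^1t^{s/2-1}\operatorname{Tr}e^{-t\mathcal D_A^2}\,dt .$$
Whenever $(D_\kappa)$ holds, Lemma 3.8 therefore continues $\zeta_A$ meromorphically to $\Re s>n-2-\kappa$. This proves the first assertion.

Now let $\kappa_\omega<\infty$, put $\sigma=n-2-\kappa_\omega$, and apply Lemma 3.8 with $\kappa_0$. The remainder contributes a function holomorphic for $\Re s>n-3-\kappa_0$, a half-plane which contains the line $\Re s=\sigma$. The term in $Q_A$ contributes
$$N\pi^{n/2}\sum_{l\notin Z}|x_l\cdot\hat A(l)|^2\int_0^1t^{\frac{s-n}2-1}e^{-d_l^2/4t}\,dt.$$
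Extending the integrals to $(0,\infty)$ adds a function holomorphic for $\Re s<n$. So, for $\sigma<\Re s<n$,
$$\Gamma(s/2)\,\zeta_A(s)=N\pi^{n/2}2^{n-s}\,\Gamma\big(\tfrac{n-s}2\big)\,\psi_A(s)+H(s),\qquad \psi_A(s)=\sum_{l\notin Z}|x_l\cdot\hat A(l)|^2d_l^{\,s-n},\tag{3.3}$$
where $H$ is meromorphic on $n-3-\kappa_0<\Re s<n$. Lemma 4.2(ii) completes the proof. ∎

*Proof of Corollary 3.3.* Take $\omega=1$. If (a) holds, then every $(D_\kappa)$ holds, and Theorem 3.2 gives (b) and (d). Also (b) implies (c), because $c_1=0$.

If (a) fails, then $\kappa_\omega=0$. Apply Theorem 3.2(ii) with $\kappa=1/k$ for all $k\ge1$, and Theorem 3.2(iii). A countable union of meagre sets is meagre, and it cannot fill a Fréchet space. Hence (b), (c) and (d) fail in the way stated. ∎

### 3.3 The constant term

*Proof of Theorem 3.6.* Replace $a_\mu$ by $A_\mu\otimes1-1\otimes B_\mu^\circ$, where $B$ is a second one-form. Proposition 3.7 holds for the resulting operator, with the same proof. Put $b_j(A,B)=\operatorname{tr}u_j(0)_{0,0}$.

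If $A=0$ or $B=0$, only $l=0$ contributes to the trace formula. For odd $n$ no constant term occurs, so both zeta values vanish. For $n=2j$,
$$\zeta_A(0)=\pi^jb_j(A,A),\qquad \zeta_A^L(0)=\pi^jb_j(A,0).$$
Conjugation by $J$ shows that $\mathcal D+A$ and $\mathcal D+\epsilon JAJ^{-1}$ have the same heat trace. Hence $b_j(0,A)=b_j(A,0)$, and
$$b_j(A,A)=2b_j(A,0)+\Delta_j(A,A),$$
where $\Delta_j(A,B)=b_j(A,B)-b_j(A,0)-b_j(0,B)$ collects the terms that involve both potentials.

*The case $j\le3$.* Each monomial of $u_j(0)$ has at most three curvature factors. A mixed term therefore has exactly one factor on the left or exactly one on the right. The curvature and its covariant derivatives have zero trace $\tau$, so $\Delta_j=0$.

*The case $j\ge4$.* Let $A'$ and $A''$ be the one-forms whose only nonzero components are
$$A'_2=i(U_{e_1}+U_{-e_1}),\qquad A''_4=i(U_{e_3}+U_{-e_3}).$$
For the pair $(\varepsilon_1A',\varepsilon_2A'')$, the potential lies in the commutative algebra generated by $U_{\pm e_1}\otimes1$ and $1\otimes U_{\pm e_3}^\circ$. So the $b_j$ are the normalized heat coefficients of a Dirac operator on the ordinary torus, with potential $2i\varepsilon_1\cos y_1\,dy_2-2i\varepsilon_2\cos y_3\,dy_4$.

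The commuting involutions $i\gamma^1\gamma^2$ and $i\gamma^3\gamma^4$ have four joint eigenspaces of equal dimension. The heat trace therefore factorizes:
$$\sum_kb_k(\varepsilon_1A',\varepsilon_2A'')\,t^k\sim N\,h(\varepsilon_1,t)\,h(\varepsilon_2,t),\qquad h(\varepsilon,t)=\frac t{2\pi}\sum_\pm\operatorname{Tr}e^{-tH_\pm}.$$
Here $H_\pm=-\partial_1^2+(-i\partial_2+2\varepsilon\cos y_1)^2\pm2\varepsilon\sin y_1$ acts on $\mathbb T^2$, and $h$ is even in $\varepsilon$. The expansions are locally uniform in $\varepsilon\in\mathbb C$, so we may compare Taylor coefficients in $\varepsilon$.

On the mode $e^{ik_2y_2}$, the part of $H_\pm$ linear in $\varepsilon$ has two Fourier coefficients, each of squared modulus $4k_2^2+1$. The quadratic part has mean 2. Duhamel's formula and Gaussian summation give, up to $O(t^\infty)$, that $h=1+\varepsilon^2q(t)+O(\varepsilon^4)$ with
$$q(t)=-2t+(2t+t^2)\int_0^1e^{-s(1-s)t}ds=4t^2\int_0^1s(1-s)\,e^{-s(1-s)t}\,ds .$$
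The second equality is an integration by parts. (This is a case of the form factor of [BV].) Thus $q(t)=\sum_{k\ge2}(-1)^kq_kt^k$ with every $q_k>0$.

Now take $A=\varepsilon_1A'+\varepsilon_2A''$. A monomial in $A'$, $A''$ and their derivatives has zero trace unless it contains an even number of factors of each type. So $\Delta_j(A,A)$ has no term of degree less than 4 in $(\varepsilon_1,\varepsilon_2)$. Its $\varepsilon_1^2\varepsilon_2^2$ term comes only from placing both factors $A'$ on one side and both factors $A''$ on the other. Its coefficient is therefore twice the coefficient of $t^j$ in $Nq(t)^2$, namely
$$2N(-1)^j\sum_{k=2}^{j-2}q_kq_{j-k}\ne0 .$$
The coefficient of $\varepsilon_1^2$ in $b_j(A,0)$ is $N(-1)^jq_j\ne0$. An identity $b_j(A,A)=\lambda\,b_j(A,0)$ would thus force first $\lambda=2$ and then $\Delta_j(A,A)=0$, which is a contradiction. ∎

## 4. Series with small divisors

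### 4.1 Upper bounds

**Lemma 4.1.** *Suppose that $(D_\kappa)$ holds, with $\kappa\ge0$. If $G$ is a Schwartz function, $p\ge0$ and $r$ is large, then*
$$\sum_{l\notin Z}m_r(l)\,(\Lambda d_l)^p\,|G(\Lambda x_l)|=o(\Lambda^{-\kappa}).$$

*Proof.* By $(D_\kappa)$, we have $m_r(l)\le Cd_l^\kappa\langle l\rangle^{-n-1}$ for large $r$. So $\Lambda^\kappa$ times the $l$-th term is at most $C\langle l\rangle^{-n-1}(\Lambda d_l)^{p+\kappa}|G(\Lambda x_l)|$. This is $O(\langle l\rangle^{-n-1})$ uniformly in $\Lambda$, and it tends to 0 for each $l\notin Z$. Dominated convergence concludes. ∎

### 4.2 Generic lower bounds and natural boundaries

**Lemma 4.2.** *(i) If $(D_\kappa)$ fails, the set of $A\in X_\omega$ with $Q_A(\Lambda)=O(\Lambda^{-\kappa})$ is meagre.*

*(ii) Let $\kappa_\omega<\infty$ and $\sigma=n-2-\kappa_\omega$. The series $\psi_A$ of (3.3) converges for $\Re s>\sigma$. For $A$ outside a meagre set, it has no meromorphic continuation across any point of the line $\Re s=\sigma$.*

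*Proof.* We use the following form of uniform boundedness. Let $p:X_\omega\to[0,\infty]$ be lower semicontinuous and homogeneous of degree 2, with
$$2p(B)\le p(A+B)+p(A-B)+2p(A).$$
If $\{p<\infty\}$ is not meagre, then there are $C,r$ with
$$p(B)\le C\|B\|_r^2\qquad\text{for all }B.\tag{4.1}$$
Indeed, some closed set $\{p\le K\}$ contains a ball $A+\{\|B\|_r\le\delta\}$. Then $p(B)\le2K$ for $\|B\|_r\le\delta$, and homogeneity gives (4.1).

We test (4.1) on the one-forms
$$B^{(l)}=i\,d_l^{-1}x_l\,(U_l+U_{-l}),\qquad l\notin Z,$$
which satisfy $\|B^{(l)}\|_r=2\omega(l)\langle l\rangle^r$.

(i) Take $p(A)=\sup_{\Lambda\ge1}\Lambda^\kappa|Q_A(\Lambda)|$. It has the required properties, by continuity and the parallelogram law. Since $\Phi\ne0$, the radial function $G_0$ is nonzero on some sphere of radius $y_0>0$. We have
$$Q_{B^{(l)}}(\Lambda)=2N(\Lambda d_l)^2G_0(\Lambda x_l).$$
Choosing $\Lambda=y_0/d_l$ gives $p(B^{(l)})\ge c\,d_l^{-\kappa}$ whenever $d_l\le y_0$. So (4.1) would imply $(D_\kappa)$, and $\{p<\infty\}$ is meagre.

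(ii) The $l$-th term of $\psi_A$ is bounded by $|\hat A(l)|^2d_l^{\Re s-n+2}$. By the definition of $\kappa_\omega$, the series converges locally uniformly on $\Re s>\sigma$, and it depends continuously on $A$.

Let $V$ be a disc of rational radius centred at a point of $\sigma+i\mathbb Q$. If $\psi_A$ extends holomorphically to $V$, let $p(A)$ be the supremum of its modulus on $V$. Otherwise let $p(A)=\infty$. Montel's theorem shows that $p$ is lower semicontinuous, and the parallelogram law gives the required inequality.

We have $\psi_{B^{(l)}}(s)=2d_l^{\,s-n+2}$. Evaluating at a point of $V$ with real part $\sigma-\varepsilon$, where $\varepsilon>0$, gives $p(B^{(l)})\ge2d_l^{-\kappa_\omega-\varepsilon}$. So (4.1) would imply $(D_{\kappa_\omega+\varepsilon})$, which is false. Hence $\{p<\infty\}$ is meagre.

There are countably many discs $V$. A meromorphic continuation across a point of the line is holomorphic and bounded on one of them, because its poles are isolated. This proves (ii). ∎

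### 4.3 Scales free of small divisors

**Lemma 4.3.** *Let $\Theta$ be arbitrary, let $T\geq1$ be an integer, and put $\varepsilon_T=1/(4n5^T)$. Let $\mathcal G$ be the set of $\Lambda\ge3$ for which no $l\in\mathbb Z^n$ satisfies*
$$|l|\le\Lambda^{\varepsilon_T}\qquad\text{and}\qquad\Lambda^{-2}<d_l<\Lambda^{-1/2}.$$
*If $\Lambda\ge(n+1)^4$, at most $n$ of the numbers $\Lambda^{5^i}$, $0\le i<T$, lie outside $\mathcal G$. Consequently the complement of $\mathcal G$ has upper density at most $n/T$ in the variable $\log\log\Lambda$.*

*Proof.* Suppose that $n+1$ of these numbers, $Y_0<\dots<Y_n$, lie outside $\mathcal G$. Let $l_0,\dots,l_n$ be corresponding vectors. Then
$$|l_\nu|\le\Lambda^{1/(4n)},\qquad Y_\nu^{-2}<d_{l_\nu}<Y_\nu^{-1/2},\qquad Y_{\nu+1}\ge Y_\nu^5 .$$

The vectors $l_\nu$ are nonzero and linearly dependent. Apply Cramer's rule and Hadamard's inequality to a minimal dependent subset. This gives integers $z_\nu$, not all zero, with
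$$\sum_\nu z_\nu l_\nu=0,\qquad |z_\nu|\le\Lambda^{1/4}.$$
Since $x_l\equiv\Theta l$ modulo $2\pi\mathbb Z^n$, the vector $\sum_\nu z_\nu x_{l_\nu}$ lies in $2\pi\mathbb Z^n$. Its norm is at most $(n+1)\Lambda^{-1/4}\le1$, so it vanishes.

Let $\nu$ be the least index with $z_\nu\ne0$. Then
$$Y_\nu^{-2}<d_{l_\nu}\le\sum_{\nu'>\nu}|z_{\nu'}|\,d_{l_{\nu'}}\le n\Lambda^{1/4}Y_\nu^{-5/2}.$$
Since $Y_\nu\ge\Lambda$, this gives $\Lambda^{1/4}<n$, a contradiction.

The map $\Lambda\mapsto\Lambda^5$ translates $\log\log\Lambda$ by $\log5$. Integrating the count over an interval of length $\log5$ shows that the complement of $\mathcal G$ has measure at most $n\log5$ in every sufficiently remote interval of length $T\log5$. The density bound follows. ∎
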